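\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{{\large Existence of Clustered Analogy-Based Expectation Equilibria:\\
A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jehiel and Weber (2025) show that every finite environment has a clustered
distributional analogy-based expectation equilibrium, for local and global
clustering and for both the squared Euclidean distance and the
Kullback-Leibler divergence. We give a short proof of their theorem. One
identity turns clustering into the minimization of a continuous cost and also
shows that global clustering implies local clustering. An equilibrium is then
obtained by applying Brouwer's theorem to an explicit map. The proof uses no
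correspondences and no limit arguments.

\noindent \textbf{Keywords}: Analogy-based Expectation Equilibrium,
Clustering, Existence, Brouwer's theorem.\newline
\textbf{JEL Classification Numbers:} C62, C72, D90
\end{abstract}

\section{Introduction}

People who face many strategic situations often sort them into a few
categories and hold one expectation per category. The analogy-based
expectation equilibrium (ABEE) of Jehiel (2005) describes the resulting play
when the categories are given. Jehiel and Weber (2025), henceforth JW, let
players obtain their categories by clustering the behavior of their opponent.
Categories and behavior then determine each other, and there may be no
equilibrium in which each player uses a single partition. The main theorem of
JW (their Theorem 1) is that existence is restored in finite environments
once players may mix over partitions.

JW prove this with Kakutani's theorem. They introduce a best-response
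correspondence and a clustering correspondence. They establish the continuity
of the clustering criterion, which is delicate for the Kullback-Leibler
divergence, and deduce that the clustering correspondence has a closed graph.
They then verify that upper hemicontinuity and compact and convex values are
preserved when the correspondences are multiplied and composed with an
aggregation map. A separate lemma covers local clustering.

In this paper, we replace this construction with two observations. The first
is that the divergence can be removed from the fixed point problem. Up to a
term that is the same for all partitions, the prediction error of a partition
is the average entropy (or Gini index) of its prototypes, which is visibly
continuous. The identity behind this fact also takes care of local
clustering.

The second is that partitions and actions can now be treated alike, as
options with continuous costs. Let the users of each option abandon it at a
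rate given by its excess cost, and let those who leave draw a new option
uniformly at random. In a steady state, all options have the same inflow,
hence the same outflow. Nobody leaves a cheapest option, so nobody leaves any
option, and the steady state is an equilibrium.

Section 2 presents the framework, the theorem and a learning interpretation
of the argument. Section 3 concludes. The Appendix contains the complete
proof.

\subsection{Related Literature}

The model and the theorem are due to JW, and we look for a fixed point in the
same space as they do. Their proof is the only earlier one that we know of.
The closest later result is the existence theorem of Spiegler and Waizmann
(2026) for partitions selected by cross-validation, which is also based on a
fixed point of a correspondence.

The facts about clustering that we use are classical, and we prove them only
to keep the argument self-contained. Our identity expresses that the
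quadratic and logarithmic scoring rules are proper (see Savage (1971)). The
link between nearest-prototype clustering and the minimization of average
entropy or Gini impurity appears in Chou (1991) and, for Bregman divergences,
in Banerjee et al. (2005). Moving one point to a nearer prototype and then
recomputing the means is the basic step of the K-means algorithm (Lloyd
(1982)), and it is also the idea of Lemma 1 in JW.

Proving existence with a continuous adjustment map goes back to Nash (1951),
and Geanakoplos (2003) develops this approach as an alternative to Kakutani's
theorem. The idea that a player who experiences regret draws a new strategy
at random is that of the regret testing of Foster and Young (2006). Our map
is a deterministic population rule in the same spirit (see Sandholm (2010) on
such rules). Our contribution is to combine these ingredients into a short
proof of the theorem of JW.

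\section{Theoretical setup}

\subsection{Strategic environment}

There are two players $i=1,2$, and $j$ denotes the opponent of $i$. Nature
draws a game $\omega$ from a finite set $\Omega$, with probability
$p(\omega)>0$. Player $i$ has the same finite action set $A_i$ in all games.
Her payoff $u_i(a_i,a_j,\omega)$ is extended to mixed actions by taking
expectations.

Player $i$ sorts the games into $K_i$ nonempty analogy classes, where
$1\leq K_i\leq|\Omega|$. The set of such partitions is
$\mathcal{K}_i$.\footnote{The proof is unchanged if $\mathcal{K}_i$ consists
of the partitions with at most $K_i$ classes.} She draws her partition $An_i$
according to $\lambda_i\in\Delta\mathcal{K}_i$, and then plays
$\sigma_i(\omega\mid An_i)\in\Delta A_i$ in game $\omega$. We write
$\Sigma\times\Lambda$ for the set of all profiles $(\sigma,\lambda)$.

A profile determines the aggregate behavior of $j$ in each game $\omega$, and
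the prototype of player $i$ for each nonempty $\alpha\subseteq\Omega$:
\begin{equation*}
\bar\sigma_j(\omega)=\sum_{An_j\in\mathcal{K}_j}\lambda_j(An_j)\,
\sigma_j(\omega\mid An_j),\qquad
\beta_i(\alpha)=\sum_{\omega\in\alpha}\frac{p(\omega)}{p(\alpha)}\,
\bar\sigma_j(\omega).
\end{equation*}
In the terminology of JW, $\beta_i(\alpha)$ is the unique expectation in
class $\alpha$ that is consistent with $\bar\sigma_j$.

\subsection{Clustering}

The error made when $x\in\Delta A_j$ is predicted by $q\in\Delta A_j$ is
either the squared Euclidean distance or the Kullback-Leibler divergence:
\begin{equation*}
d(x,q)=\Vert x-q\Vert^2\qquad\text{or}\qquad
d(x,q)=\sum_{a:\,x(a)>0}x(a)\ln\frac{x(a)}{q(a)}.
\end{equation*}
The latter is $+\infty$ if $x(a)>0=q(a)$ for some $a$. In both cases,
$d(x,q)\geq0$ and $d(x,x)=0$.

\begin{definition}
Given $\bar\sigma_j$, a partition $An_i\in\mathcal{K}_i$ is globally
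clustered if it minimizes over $\mathcal{K}_i$ the prediction error
\begin{equation*}
V_i(An_i)=\sum_{\alpha\in An_i}\sum_{\omega\in\alpha}p(\omega)\,
d(\bar\sigma_j(\omega),\beta_i(\alpha)).
\end{equation*}
It is locally clustered if, for all $\alpha,\alpha'\in An_i$ and all
$\omega\in\alpha$,
\begin{equation}
d(\bar\sigma_j(\omega),\beta_i(\alpha))\leq
d(\bar\sigma_j(\omega),\beta_i(\alpha')).  \label{LOC}
\end{equation}
\end{definition}

\subsection{Clustered distributional analogy-based expectation equilibrium}

The next definition merges Definitions 4 and 5 of JW.

\begin{definition}
A profile $(\sigma,\lambda)$ is a globally (resp. locally) clustered
distributional ABEE if, for each player $i$ and each $An_i$ with
$\lambda_i(An_i)>0$,

(i) $\sigma_i(\omega\mid An_i)$ maximizes $u_i(\cdot,\beta_i(\alpha),\omega)$
over $\Delta A_i$ whenever $\omega\in\alpha\in An_i$, and

(ii) $An_i$ is globally (resp. locally) clustered given $\bar\sigma_j$.
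\end{definition}

\begin{theorem}[Jehiel and Weber]
Let $d$ be the squared Euclidean distance or the Kullback-Leibler divergence.
Every finite environment has a profile $(\sigma,\lambda)$ that is both a
globally and a locally clustered distributional ABEE.
\end{theorem}

The intuition is as follows. Suppose that player $i$ must predict the
realized action of her opponent rather than its distribution. This adds to
her error a noise term that no partition can affect, so her ranking of
partitions is unchanged. But her error is now linear in the opponent's
behavior, so that each class matters only through its mean. This yields a
continuous cost for each partition,\footnote{The Kullback-Leibler divergence
itself is not continuous, even on the pairs $(x,q)$ such that the support of
$q$ contains that of $x$. For example, $x_n=(1/n,1-1/n)$ and
$q_n=(e^{-n},1-e^{-n})$ both tend to $(0,1)$, while $d(x_n,q_n)\to1$. The
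inclusion of supports invoked by JW is thus not enough on its own for the
continuity of $V_i$. That continuity does hold, as equation (\ref{ENT})
below shows.} to which the flow argument of the Introduction applies.

The proof is given in the Appendix. It relies on Brouwer's theorem: a
continuous map from a nonempty, compact and convex subset of a Euclidean
space into itself has a fixed point. A tool of this kind is to be expected,
since for $|\Omega|=1$ the theorem asserts that every finite two-player game
has a Nash equilibrium.

\subsection{Learning interpretation}

The map (\ref{MAP}) used in the proof can be read as a process of trial and
error in two large populations. In each period, some of the subjects whose
partition predicts poorly try another at random, and adopt the behavior
prevailing among its users. Among the users of each partition, some of those
who do not best-respond try an action at random.

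The proof shows that the steady states of this process are globally clustered
distributional ABEE. Conversely, take any such equilibrium and assign
best-responses to the unused partitions, which leaves aggregate behavior
unchanged. All flows in (\ref{MAP}) are then zero, so we have a steady state.
We make no claim that the process converges.

\section{Conclusion}

We have derived the existence theorem of JW from one identity and one
application of Brouwer's theorem. The fixed point step uses only the
continuity of the costs. Globally clustered equilibria therefore continue to
exist if players are confined to any nonempty family of partitions, or if
each partition carries a fixed complexity penalty. Finiteness, on the other
hand, is used throughout, and the environments with a continuum of games that
JW consider in their applications would call for other arguments.

\section*{Appendix}

\noindent\textbf{Proof of Theorem 1.}

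\medskip\noindent\textit{Step 1: A continuous cost for partitions.}
For $x\in\Delta A_j$, let $H(x)=1-\Vert x\Vert^2$ in the Euclidean case and
$H(x)=-\sum_a x(a)\ln x(a)$ in the Kullback-Leibler case, with $0\ln0=0$.
The function $H$ is finite and continuous. Writing $\delta_a$ for the point
mass at $a$, and with $0\cdot\infty=0$, we have
\begin{equation*}
H(x)+d(x,q)=\sum_{a\in A_j}x(a)\,d(\delta_a,q).
\end{equation*}
Indeed, both sides equal $1-2x\cdot q+\Vert q\Vert^2$ in the first case and
$-\sum_a x(a)\ln q(a)$ in the second. The right-hand side is linear in $x$.
Hence, for every nonempty $\alpha\subseteq\Omega$ and every $q\in\Delta A_j$,
\begin{align}
\sum_{\omega\in\alpha}p(\omega)
\big[H(\bar\sigma_j(\omega))+d(\bar\sigma_j(\omega),q)\big]
&=p(\alpha)\big[H(\beta_i(\alpha))+d(\beta_i(\alpha),q)\big] \notag\\
&\geq p(\alpha)H(\beta_i(\alpha)),  \label{KEY}
\end{align}
with equality when $q=\beta_i(\alpha)$. Summing these equalities over the
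classes of $An_i$ gives
\begin{equation}
h_i(An_i):=\sum_{\alpha\in An_i}p(\alpha)H(\beta_i(\alpha))
=V_i(An_i)+\sum_{\omega\in\Omega}p(\omega)H(\bar\sigma_j(\omega)).
\label{ENT}
\end{equation}
The last sum does not depend on $An_i$. So the globally clustered partitions
are the minimizers of $h_i$.

\medskip\noindent\textit{Step 2: The fixed point.}
A profile $(\sigma,\lambda)$ is a finite list of probability distributions.
Each distribution $m$ in the list is defined on a finite set $S$ of options,
and we give each option $s\in S$ a cost $c(s)$:

\begin{itemize}
\item if $m=\lambda_i$, the option $An_i\in\mathcal{K}_i$ costs $h_i(An_i)$;

\item if $m=\sigma_i(\omega\mid An_i)$, the option $a_i\in A_i$ costs
$-u_i(a_i,\beta_i(\alpha),\omega)$, where $\alpha$ is the class of $An_i$
that contains $\omega$.
\end{itemize}

\noindent These costs are continuous in $(\sigma,\lambda)$, because each
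$\beta_i(\alpha)$ is a polynomial in $(\sigma,\lambda)$. Define the outflow
$f$ and the updated distribution $m^+$ by
\begin{equation}
\begin{aligned}
f(s)&=m(s)\cdot\min\Big\{1,\;c(s)-\min_{t\in S}c(t)\Big\},\\
m^+(s)&=m(s)-f(s)+\frac{1}{|S|}\sum_{t\in S}f(t).
\end{aligned}
\label{MAP}
\end{equation}
Since $0\leq f\leq m$ and total mass is preserved, $m^+$ is a probability
distribution. Updating all distributions simultaneously thus defines a
continuous map from the product of simplices $\Sigma\times\Lambda$ into
itself. By Brouwer's theorem, this map has a fixed point $(\sigma,\lambda)$.

At the fixed point, $m^+=m$ says that $f$ is constant on $S$. As $f$ vanishes
at a cheapest option, $f=0$. Hence every distribution in the list puts weight
only on cheapest options. For $\sigma_i(\omega\mid An_i)$, this is condition
(i) of Definition 2. For $\lambda_i$, by Step 1, it is the global version of
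condition (ii).

\medskip\noindent\textit{Step 3: Local clustering.}
It remains to check (\ref{LOC}) for a minimizer $An_i$ of $h_i$, two distinct
classes $\alpha,\alpha'\in An_i$ and a game $\omega\in\alpha$. If
$\alpha=\{\omega\}$, the left-hand side of (\ref{LOC}) is zero and we are
done. Otherwise, moving $\omega$ from $\alpha$ to $\alpha'$ gives a partition
$An_i'\in\mathcal{K}_i$. Sum (\ref{KEY}) over the classes of $An_i'$, taking
for $q$ the prototype that each class had before the move. The sum of the
left-hand sides differs from the right-hand side of (\ref{ENT}) only in the
term for $\omega$, so
\begin{equation*}
h_i(An_i')\leq h_i(An_i)+p(\omega)
\big[d(\bar\sigma_j(\omega),\beta_i(\alpha'))
-d(\bar\sigma_j(\omega),\beta_i(\alpha))\big],
\end{equation*}
where the subtracted term is finite by (\ref{ENT}). Since
$h_i(An_i)\leq h_i(An_i')$ and $p(\omega)>0$, the bracket is nonnegative,
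which is (\ref{LOC}). \textbf{Q.E.D.}

\end{document}
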